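# Quadratic generation for quiver polytopes: generic weights in every dimension, and all weights up to dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos and Joó proved that the Birkhoff polytope $B_3$ is the only quiver polytope of dimension at most four whose toric ideal is not generated by quadrics. We show that, in every dimension, a quiver polytope with generic weight has a quadratically generated toric ideal. This proves Bøgvad's conjecture for all transportation polytopes. We also show that a quiver polytope of dimension at most seven has a quadratically generated toric ideal if and only if it has no face equivalent to $B_3$. This criterion fails in dimension eight.

## 1. Introduction

Let $Q$ be a quiver without oriented cycles, with vertex set $V$ and arrow set $E$. For $x\in\mathbb R^E$, let $\partial x(v)$ be the inflow minus the outflow of $x$ at $v$. The *quiver polytope*, or flow polytope, of a weight $\theta\in\mathbb Z^V$ is
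$$\nabla(Q,\theta)=\{x\in\mathbb R^E_{\ge0}:\partial x=\theta\}.$$
Transportation polytopes are the quiver polytopes of complete bipartite quivers. We call a lattice polytope *quadratic* if its toric ideal is generated in degree two or is zero. Equivalence of polytopes means integral-affine equivalence.

The polytope $B_3$ of $3\times3$ doubly stochastic matrices is not quadratic. Bøgvad's conjecture asserts that smooth lattice polytopes are quadratic; see [MO] for a recent discussion.

### Previous results

- The toric ideal of every quiver polytope is generated in degree at most three. This is due to Domokos and Joó [DJ1], building on Yamaguchi, Ogawa and Takemura [YOT].
- Haase and Paffenholz [HP] proved that every $3\times3$ transportation polytope other than $B_3$ is quadratic. They suggested that the same might hold for all smooth transportation polytopes. The smooth $3\times4$ case is also known; see [HPPS].
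- The main theorem of [DJ2] says that $B_3$ is the only non-quadratic quiver polytope of dimension at most four. In [DJ3] this was strengthened to quadratic Gröbner bases, still in dimension at most four. That paper asks which quiver polytopes are quadratic.
- In unbounded dimension there are results for special families. These include unit flows from one source to one sink [DKK] and matching polytopes of bipartite graphs [MMOT].

### New results

Write $\theta(U)=\sum_{v\in U}\theta(v)$. Call $\theta$ *generic* if $\theta(U)\ne0$ for every nonempty proper subset $U$ of $\operatorname{supp}\theta$. This includes the usual coprimality condition for toric quiver moduli, namely $\theta(U)\neq0$ for all $\emptyset\ne U\ne V$. It also allows any number of vertices of weight zero.

**Theorem A.** *If $\theta$ is generic, then $\nabla(Q,\theta)$ is quadratic for every acyclic quiver $Q$.*

**Corollary B.** *Every smooth transportation polytope, of any size, is quadratic.*

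**Theorem C.** *A quiver polytope of dimension at most seven is quadratic if and only if it has no face equivalent to $B_3$. There is an eight-dimensional quiver polytope that is not quadratic and has no such face.*

In dimension at most four, a face equivalent to $B_3$ is the whole polytope, so Theorem C contains the main theorem of [DJ2]. Since $B_3$ is not simple, Theorem C also proves Bøgvad's conjecture for all quiver polytopes of dimension at most seven.

We do not settle the conjecture for smooth quiver polytopes with non-generic weight in higher dimensions, and we make no claim about Gröbner bases.

Rounding to a unit cell and using an auxiliary point with an entry $-1$ are ideas from [HP, DJ2]. Moving through configurations with a single defect is in the spirit of [JM, YOT], and the game in Section 3 resembles Shannon's switching game. The link with Kempe equivalence of edge colourings appears in [MMOT]. The behaviour of Kempe classes along small edge cuts is studied in [BH].

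## 2. Preliminaries

We use polytopes of the slightly more general form
$$P=\{\xi\in\mathbb R^E:\partial\xi=\theta,\ \xi_e\in I_e\text{ for all }e\},\tag{1}$$
where each $I_e$ is a closed interval with integer or infinite endpoints. Such polytopes have integral vertices [S].

Every integral $t\in2P$ has a *balanced splitting* $t=m+m'$ into lattice points of $P$ that differ by at most one in each coordinate. Indeed, take an integral $m$ with $\partial m=\theta$ and $\lfloor t/2\rfloor\le m\le\lceil t/2\rceil$.

For an integral $s\in3P$, put
$$\mathcal N_s=\{m\in P\cap\mathbb Z^E:s-m\in2P\}.$$
Call $m,m'\in\mathcal N_s$ *adjacent* if $s-m-m'\in P$. Let $\sim$ be the equivalence relation generated by adjacency. The degree-three bound gives the following.

**Criterion** ([DJ2, Proposition 2.1 and Theorem 2.3]). *A quiver polytope $P$ is quadratic if and only if, for every integral $s\in3P$, all elements of $\mathcal N_s$ are equivalent.*

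If $s/3$ lies in a face, then so does $\mathcal N_s$. Hence faces of quadratic quiver polytopes are quadratic. This proves the "only if" part of Theorem C.

Unit vectors are denoted by $\epsilon_v$ and $\epsilon_e$.

## 3. Generic weights

In this section $P=\nabla(Q,\theta)$. The key lemma repairs two defective flows at once, using disjoint parts of a third flow.

**Lemma 3.1.** *Let $\theta$ be generic and let $u,v,w\in V$. Suppose that $x,y,z\in\mathbb Z^E_{\ge0}$ satisfy*
$$\partial x=\theta+\epsilon_v-\epsilon_u,\qquad \partial y=\theta+\epsilon_u-\epsilon_v,\qquad \partial z=\theta+\epsilon_v-\epsilon_w .$$
*Then there are $p,q\in\mathbb Z^E_{\ge0}$ with $p+q\le y$, and lattice points $x',z'\in P$ with $x'\le x+p$ and $z'\le z+q$.*

*Proof.* Decompose $y$ into directed paths, each running from a vertex with $\partial y<0$ to a vertex with $\partial y>0$. Call these paths *routes*, treating repeated paths as distinct. Every route starts in $\operatorname{supp}\theta\cup\{v\}$. A route *enters* a set $U\subseteq V$ if it starts outside $U$ and ends in $U$. At least $\partial y(U)$ routes enter $U$.

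Let $\mathcal U_z$ be the family of sets $U$ with $w\in U$ and $v\notin U$ such that no arrow of $\operatorname{supp}z$ leaves $U$. Define $\mathcal U_x$ in the same way, using $u$ and $x$. Both families are closed under union and intersection, and either may be empty.

For $U\in\mathcal U_z$ we have $\theta(U)-1=\partial z(U)\ge0$, and similarly for $\mathcal U_x$. Thus:

- $\theta(U)\ge1$ on both families;
- at least $\theta(U)$ routes enter each $U\in\mathcal U_z$;
- at least $\theta(U)+1$ routes enter each $U\in\mathcal U_x$.

Two players, $Z$ and $X$, alternately claim routes, with $Z$ moving first. Their families are $\mathcal U_z$ and $\mathcal U_x$, respectively. A member of a player's family is *open* if none of that player's routes enters it. The open sets are closed under union and intersection. Since
$$\theta(U\cap U')+\theta(U\cup U')=\theta(U)+\theta(U'),$$
so are the open sets on which $\theta$ is minimal.

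A player with no open set passes. Otherwise the player takes the smallest open set $U$ minimizing $\theta$, and claims an unclaimed route entering $U$.

*Such a move strictly increases the minimum of $\theta$ on the player's open sets.* Let $U'\supseteq U$ be any minimizer, so that $\theta(U'\setminus U)=0$. The set $U'\setminus U$ does not contain all of $\operatorname{supp}\theta$, because $\theta(U)\ge1$. By genericity it is disjoint from $\operatorname{supp}\theta$. It also avoids $v$, so no route starts in it. Hence the claimed route enters $U'$ as well.

*The move is always possible.* At a player's $k$-th move we have $\theta(U)\ge k$. None of the routes entering $U$ belongs to that player. If the player is $Z$, at least $k$ routes enter $U$ and the opponent owns at most $k-1$. If the player is $X$, at least $k+1$ routes enter $U$ and the opponent owns at most $k$.

The game therefore ends with no open sets. Let $q$ be the sum of the routes of $Z$, and $p$ the sum of the routes of $X$. Then $p+q\le y$.

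Form a digraph on $V$ from the reversed arrows of $\operatorname{supp}z$, together with an arc from the start to the end of each route of $Z$. If $w$ were unreachable from $v$, the set of unreachable vertices would be open. So there is a simple path from $v$ to $w$. Add its routes to $z$, and subtract the arrows whose reversals it uses. The result $z'$ satisfies $\partial z'=\theta$ and $0\le z'\le z+q$. Construct $x'$ in the same way. ∎

**Proof of Theorem A.** Fix an integral $s\in3P$. Here $\mathcal N_s$ consists of the lattice points $m\le s$ of $P$, and adjacency means $m+m'\le s$.

Let $m,m'\in\mathcal N_s$. The circulation $m'-m$ is a sum of signed simple cycles whose signs agree with those of $m'-m$. Adding these cycles to $m$ one at a time stays in $\mathcal N_s$. So we may assume that $m'-m$ is a single cycle, with consecutive vertices $u=v_0,v_1,\dots,v_\ell=u$.

Let $x_i$ be $m$ plus the first $i$ signed arrows of this cycle. Then
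$$0\le x_i\le s,\qquad \partial x_i=\theta+\epsilon_{v_i}-\epsilon_u .$$
We show by induction on $i$ that there is $n\sim m$ with $x_i+n\le s$. For $i=\ell$ this gives $m'\sim m$. For $i=0$, split $s-m$.

Suppose that $n$ works for $i$ but not for $i+1$. Then $x_{i+1}=x_i+\epsilon_e$ for an arrow $e$ from $v=v_i$ to $w=v_{i+1}$. Since $x_{i+1}\le s$, we have $n_e\ge1$. Apply Lemma 3.1 to
$$x=x_i,\qquad y=s-x_i-n,\qquad z=n-\epsilon_e .$$
The resulting points satisfy
$$x'+n\le s,\qquad x'+z'\le s,\qquad x_{i+1}+z'\le s .$$
Thus $z'\sim x'\sim n\sim m$, and $z'$ works for $i+1$. ∎

**Proof of Corollary B.** Let $P$ be a smooth transportation polytope. We may assume that its row sums $r_i$ and column sums $c_j$ are positive; let $N$ be their common total. Points and segments are quadratic, so assume $\dim P\ge2$.

A nonempty proper vertex set of weight zero consists of nonempty proper sets $I$ of rows and $J$ of columns with $r(I)=c(J)$. Put $A=I\times J^c$ and $B=I^c\times J$. Some point of $P$ vanishes exactly on $A\cup B$.

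Deleting these arrows leaves two connected components. So the only affine relation on $P$ among these coordinates is $\sum_A\xi_e=\sum_B\xi_e$. Near the chosen point, $P$ is therefore a linear space times the cone over $\Delta_{|A|-1}\times\Delta_{|B|-1}$. Since $P$ is simple, $A$ or $B$ is a single arrow $(i,j)$.

Call such an arrow *exceptional*. It satisfies $r_i+c_j=N$, and the margin equations give
$$\xi_{ij}=\sum_{i'\ne i,\ j'\ne j}\xi_{i'j'}.\tag{2}$$
Two exceptional arrows in different rows and different columns would force the size $2\times2$. So all exceptional arrows lie in one row or one column, and none occurs on the right side of an identity (2). Their nonnegativity constraints are therefore simultaneously redundant.

Contracting the exceptional arrows gives an acyclic quiver with an equivalent polytope. Every nonempty proper set of weight zero separated the ends of an exceptional arrow, so the new weight is generic. Theorem A applies. ∎

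## 4. Dimension at most seven

Let $P$ be a quiver polytope with $\dim P\le7$, and suppose that some $\mathcal N_s$ has more than one equivalence class. We shall find a face equivalent to $B_3$. The *rank* of a graph means its cycle rank.

### 4.1 Reduction to a cubic bipartite graph

Delete the arrows with $s_e=0$. This replaces $P$ by a face and does not change $\mathcal N_s$. Now $s>0$, so $\dim P$ is the rank of the quiver.

Next make two changes that preserve the rank and preserve $P$ up to equivalence. Split vertices of degree at least four, using new arrows with $I_e=\mathbb R$. Then replace each coordinate $\xi_e$ by a suitable $\pm\xi_e+k_e$ with $k_e\in\mathbb Z$, reversing the arrow when the sign is negative.

We obtain a presentation (1) on a digraph $\Gamma$ of rank at most seven and maximum degree at most three. In it $s\in\{0,1\}^E$, and $s_e/3$ is interior to $I_e$ for every $e$.

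Every $I_e$ contains $[0,1]$. Call $e$ *soft* if $I_e\supseteq[-1,1]$, and *hard* otherwise. A hard arrow has $s_e=1$ and $\min I_e=0$.

Let $H=\operatorname{supp}s$. Since $\partial s=3\theta$, each vertex of $H$ is a source of degree three, a sink of degree three, or has one incoming and one outgoing arrow. Thus each component of $H$ is a directed cycle or a subdivision of a cubic bipartite multigraph.

A *matching* is a subset $m\subseteq H$, identified with its indicator vector, such that $\partial m=\theta$. It amounts to a perfect matching of each of these multigraphs, together with a choice of some of the directed cycles. Matchings lie in $\mathcal N_s$, and disjoint matchings are adjacent.

Every equivalence class contains a matching. To see this, choose a triple $m_1+m_2+m_3=s$ in the class minimizing $\sum\|m_i\|^2$. By balanced splitting, the $m_i$ differ by at most one in each coordinate, so they are matchings.

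Every perfect matching of a cubic bipartite multigraph extends to a proper 3-edge-colouring. So two matchings have a common disjoint matching, and are equivalent, in either of these situations:

- they are equal or disjoint on each component;
- they differ only in the choice between two parallel edges.

A *digon* is a pair of parallel edges that is not part of a triple edge. Remove a digon by deleting its two vertices and joining their other neighbours. By the preceding remark, $\sim$ descends to the matchings of the smaller graph. Disjoint matchings lift to disjoint matchings, so they remain equivalent.

After repeated removals, every cubic component is a triple edge or a simple graph. Triple edges and directed cycles do not affect the class of a matching. A simple cubic bipartite graph has rank at least four.

Hence exactly one component $K$ of $H$ reduces to a simple graph $K^\circ$, and $K^\circ$ has at most twelve vertices. **The relation $\sim$ induces an equivalence relation on the perfect matchings of $K^\circ$. It has more than one class, and disjoint perfect matchings are equivalent.**

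Undoing the removals replaces each edge of $K^\circ$ by a *chain*, defined recursively as follows. A chain is a directed path in which some inner vertices, possibly none, are replaced by beads. A *bead* with entrance $b$ and exit $a$ consists of two internally disjoint chains from $a$ to $b$. The arrows of the original path are the *links* of the chain.

A *colouring* of a chain uses three colours, equal at inner vertices of degree two and distinct at inner vertices of degree three. All links have the same colour. The two chains of a bead have the other two link colours, in either order, and these choices are independent throughout the recursion.

In particular, all nested subchains containing a given vertex or arrow can be given link colours from any prescribed pair. This has two consequences.

**(C1)** If $i$ is not the link colour, any prescribed vertex can be placed on a path that joins the ends of the chain and avoids colour $i$.

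**(C2)** Any prescribed arrow of a bead can be given either colour other than the link colour.

From now on we identify edges of $K^\circ$ with their chains. The words "link" and "bead" refer to these chains, not to nested ones.

An *ear* is a path joining two distinct vertices of $K$, with no arrow or inner vertex in $K$. Note that each vertex of $K$ meets at most one arrow outside $K$.

### 4.2 Two lemmas

Let $\mu\not\sim\mu'$ be perfect matchings of $K^\circ$. The graph $K^\circ-(\mu\cup\mu')$ consists of paths and even cycles. Call the pair *close* if exactly two of these components have an odd number of vertices. These *odd components* are then a path $A$ whose ends are sources and a path $B$ whose ends are sinks.

A path in $\Gamma$ is *free* for the pair if each of its arrows is of one of the following kinds:

1. an arrow outside $K$;
2. an arrow in a chain of $\mu\cap\mu'$ that is not a hard link;
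3. a soft link of a chain in $\mu\cup\mu'$, traversed forwards.

**Lemma 4.1.** *For a close pair, there is no free path from $A$ to $B$.*

*Proof.* Suppose that $\pi$ is a free path from $\alpha\in A$ to $\beta\in B$. We may assume that it meets $A\cup B$ only at its ends. We may also assume that it passes at most once through each bead and each component of $H$ other than $K$.

Colour every chain with link colour 1. Let $m$ be colour class 1 on the chains of $\mu$, and colour class 2 on the other chains. Define $m'$ from $\mu'$ in the same way. On the other components of $H$, take $m=m'$. Then $m\not\sim m'$.

The graph $H'=H-(m\cup m')$ consists of paths and cycles. Each contains equally many sources and sinks of $H$, except for two paths $\hat A$ and $\hat B$ running along $A$ and $B$. By (C1), we can arrange that $\alpha\in\hat A$ and $\beta\in\hat B$.

We can also arrange that, whenever $\pi$ passes through a bead or another component $Z$, its first and last vertices in $Z$ lie on a common cycle of $H'$ inside $Z$:

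- If $Z$ is another component, then $4+\operatorname{rank}Z+1\le7$. So $Z$ is a directed cycle or a subdivided triple edge. Choose its matching to avoid both vertices.
- If $Z$ is a bead and one of the two vertices is its entrance or exit, apply (C1) with $i=1$ to the two chains of $Z$.
- Otherwise $Z$ is a bead and $\pi$ contains two ears. Then $\operatorname{rank}K\le5$, so $Z$ is a single cycle, and it lies in $H'$.

There is a $0/1$ vector $n_0$ supported on $H'$ with
$$\partial n_0=\theta+\epsilon_\alpha-\epsilon_\beta .$$
To obtain it, take alternate subdivided edges on each component of $H'$. On $\hat A$ and $\hat B$, work from the ends towards $\alpha$ and $\beta$.

Now send one unit along $\pi$. Inside each $Z$, use instead the arc of the chosen cycle that traverses arrows with $n_0=0$ forwards and arrows with $n_0=1$ backwards. The resulting vector $n$ has $\partial n=\theta$, and its values are:

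- $0$ or $1$ on $H'$;
- $0$ on the hard arrows of $m\cup m'$;
- $0$ or $1$ on soft arrows lying in exactly one of $m,m'$;
- $0$ or $\pm1$ on soft arrows of $m\cap m'$ and on arrows outside $H$.

So $n$, $s-m-n$ and $s-m'-n$ all lie in $P$. Hence $m\sim n\sim m'$, a contradiction. ∎

Call an edge $f$ of $K^\circ$ *critical* if, for some close pair, it lies in $\mu\cap\mu'$ and joins $A$ to $B$. If two inequivalent perfect matchings meet exactly in $f$, then $f$ is critical: the odd components are formed by the other edges at its two ends.

Call a path *$f$-free* if it uses only arrows outside $K$ and arrows of $f$ that are not hard links. Lemma 4.1 gives:

**(∗)** If $f=xy$ is critical, no $f$-free path joins another chain at $x$ to another chain at $y$. In particular, $f$ has a hard link.

**Lemma 4.2.** *Let $D$ be a set of hard arrows. Suppose the vertices of $\Gamma$ are partitioned into $X_1,X_2,X_3,Y_1,Y_2,Y_3$ so that:*

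1. *the only arrows outside $D$ joining different parts are nine hard arrows $g_{ij}$ from $X_i$ to $Y_j$;*
2. *every permutation matrix equals $(\xi(g_{ij}))$ for some $\xi\in P$ vanishing on $D$.*

*Then $P$ has a face equivalent to $B_3$.*

*Proof.* Let $F$ be the face on which the coordinates in $D$ vanish. Condition 2 gives $\theta(X_i)=-1$ and $\theta(Y_j)=1$. So $(\xi(g_{ij}))$ is doubly stochastic for all $\xi\in F$.

For a part $W$, consider flows on the arrows outside $D$ that meet $W$, subject to the bounds $I_e$ and the equations at the vertices of $W$. They form an integral polyhedron $P_W$. It is bounded, since a recession direction would extend by zero to one of $P$. The three boundary coordinates $g_1,g_2,g_3$ map $P_W$ onto the standard triangle.

Choose a generic linear functional $\lambda$, and let $p_k$ minimize it on the face $\xi(g_k)=1$. The functional
$$\lambda(\xi)-\sum_k\lambda(p_k)\,\xi(g_k)$$
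is nonnegative on the vertices of $P_W$, and among them it vanishes exactly at $p_1,p_2,p_3$. So these points span a triangular face.

The points of $F$ whose restrictions lie in these six triangles form a face of $F$. The map $\xi\mapsto(\xi(g_{ij}))$ sends this face bijectively onto $B_3$, and its inverse is an integral linear map. ∎

### 4.3 The case $K^\circ=K_{3,3}$

Let $f_{ij}$ be the chain from the source $x_i$ to the sink $y_j$. Distinct permutations of the same sign are disjoint, so the two classes are the even and the odd permutations. Hence every $f_{ij}$ is critical.

Put a vertex of $f_{ij}$ in $X_i$ if an $f_{ij}$-free path joins it to another chain at $x_i$. Otherwise put it in $Y_j$. Then $x_i\in X_i$, and $y_j\in Y_j$ by (∗).

The two ends of any ear lie in the same part. If they lie on equal or adjacent chains, this follows from the definition and (∗). They cannot lie on $f_{ij}$ and $f_{i'j'}$ with $i\ne i'$ and $j\ne j'$, by (∗) applied to $f_{ij'}$.

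Contract all arrows of $\Gamma$ except the hard links, and let $G$ be the component containing the image of $K$. The partition descends to $G$, and $\operatorname{rank}G\le7$. The six vertices $x_i,y_j$ have degree at least three. Every other vertex has equal, positive in-degree and out-degree.

A *model* consists of:

- a partition of the vertices of $G$ into sets $X_i\ni x_i$ and $Y_j\ni y_j$;
- for all $i,j$, a simple directed path $\pi_{ij}$ from $x_i$ to $y_j$ inside $X_i\cup Y_j$.

The paths may overlap. Erasing loops from the chains gives a model. Choose a model whose paths cross between parts as few times as possible in total.

*Claim: each path crosses exactly once.*

Call a path *long* if it crosses more than once, and suppose that $\pi_{ij}$ is long. Consider its vertices in $X_i$ that come after its first crossing. If none lay on another path, moving them to $Y_j$ would improve the model. So one of them, $w$, lies on some $\pi_{ij'}$ with $j'\ne j$.

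If $w$ preceded the first crossing of $\pi_{ij'}$, we could improve $\pi_{ij}$ by following $\pi_{ij'}$ up to $w$ and erasing loops. So $w$ follows that crossing, and $\pi_{ij'}$ is long too.

Trace both paths backwards from $w$. Before reaching $x_i$, they leave $X_i$ for the different parts $Y_j$ and $Y_{j'}$. Hence some vertex of $X_i\setminus\{x_i\}$ has in-degree at least two, and so has degree at least four. The symmetric argument applies at $y_j$.

The long paths thus correspond to a subgraph of $K_{3,3}$ of minimum degree at least two, which has at least four vertices. So $G$ has at least four vertices of degree at least four, besides the $x_i$ and $y_j$. This gives
$$\operatorname{rank}G=1+\sum_v\left(\tfrac12\deg v-1\right)\ge1+3+4=8,$$
a contradiction. The claim follows.

Pull the partition back to $\Gamma$, assigning any other components of $\Gamma$ arbitrarily. Let $D$ be the set of hard links on none of the paths. Condition 1 of Lemma 4.2 holds.

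For condition 2, start with a vector $z$ that is zero on links and outside $H$. On each bead let $z$ be the class of a colour other than the link colour. On each other component of $H$ let it be a matching. Then $\partial z=\theta$ except at the $x_i$ and $y_j$, where $\partial z=0$.

Let $Z$ be a bead or another component of $H$. Each arrow of $Z$ takes both values $0$ and $1$ among the possible choices of $z$; for beads this is (C2). The difference of two choices is a circulation. So after reversing the arrows with $z=1$, every arrow of $Z$ lies on a directed cycle, and $Z$ is strongly connected. One unit can therefore be sent between any two vertices of $Z$ while keeping all values in $\{0,1\}$.

Soft links and arrows outside $H$ can carry one unit in either direction. So one unit can be sent between any two vertices of a contracted set.

For a permutation $\sigma$, the three paths $\pi_{i\sigma(i)}$ are simple and vertex-disjoint. Sending one unit along each of them turns $z$ into the required point of $P$. Lemma 4.2 applies.

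### 4.4 The remaining graphs

The numbers of connected simple cubic bipartite graphs on $6,8,10,12$ vertices are $1,1,2,5$ [F]. We describe the eight graphs other than $K_{3,3}$ below. They are pairwise non-isomorphic, as one sees from their orders, their numbers of 4-cycles, and whether they contain $K_{2,3}$.

In a prism or Möbius ladder, number the squares cyclically and let $R$ be the set of rungs. For a set $I$ of pairwise non-adjacent squares, let $R_I$ be obtained by switching $R$ on these squares. Every perfect matching either is some $R_I$ or has no rungs. In the latter case it is equivalent to $R$.

#### The cube and the hexagonal prism

If all elements of $I$ have the same parity, then $R_I$ is disjoint from a perfect matching without rungs. Up to rotation, the only other possibility is $R_{\{1,4\}}$ in the hexagonal prism, which is disjoint from $R_{\{2,6\}}$. So all perfect matchings are connected by disjointness, and these graphs cannot be $K^\circ$.

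#### The Franklin graph

Take three 4-cycles in cyclic order, and join the sources of each to the sinks of the next by two disjoint edges. A perfect matching uses the same number $k$ of edges from each joining pair.

The unique matching with $k=2$ is disjoint from all those with $k=0$. A matching with $k=1$ uses one edge of each 4-cycle, so it is disjoint from one with $k=0$. This graph cannot be $K^\circ$ either.

#### Ears in the other five cases

Now $\operatorname{rank}K\ge6$, so at most one pair of vertices $\alpha,\beta$ is joined by an ear. If there is such a pair, then $K^\circ$ has ten vertices and $K$ has no beads. To apply Lemma 4.2, it suffices to partition $K$ with $\alpha,\beta$ in the same part, since the partition then extends to $\Gamma$.

For a critical edge $f$ and a close pair witnessing this, we can choose a hard link $g_f$ of $f$ with the following properties.

**(†)** If both ends of the ear lie on $f$, they lie on the same side of $g_f$. Suppose instead that only $\alpha$ lies on $f$, and that $\beta$ lies on an odd component or is joined to it by soft links of another chain in $\mu\cap\mu'$. Then $\alpha$ lies on that component's side of $g_f$.

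Indeed, if there were no such hard link, the ear and soft links would form a free path from $A$ to $B$.

#### The two star products

Replace one vertex of $K_{3,3}$ by $J$ minus a vertex, where $J$ is $K_{3,3}$ or the cube. Call the inserted graph the *gadget*. A perfect matching is a pair $(\sigma,\tau)$ of perfect matchings of $K_{3,3}$ and $J$ that use the same cut edge.

If $\tau'$ is disjoint from $\tau$, then $(\sigma,\tau)$ is disjoint from the pair $(\sigma',\tau')$ with $\operatorname{sgn}\sigma'=\operatorname{sgn}\sigma$. So for the cube, the class depends only on $\operatorname{sgn}\sigma$.

For $J=K_{3,3}$, the class depends only on the two signs. After exchanging the factors if necessary, we can fix a sign of $\tau$ for which the two signs of $\sigma$ are inequivalent. We use this sign when forming close pairs.

Reversing all arrows if necessary, assume that the replaced vertex is the sink $y_3$. All nine edges $f_{ij}$ are critical. To see this, take the two permutations through $f_{ij}$.

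- If $j\le2$, extend them by disjoint $\tau,\tau'$. The results meet exactly in $f_{ij}$.
- If $j=3$, extend both by one $\tau$ whose complement in $J$ is a Hamiltonian cycle. The odd components are $y_1x_iy_2$ and a path through the other two cut edges and all vertices of the gadget.

The nine links $g_{f_{ij}}$ cut $K$ into six parts, and matchings supply all permutation matrices. So we are done unless $\alpha,\beta$ lie in different parts.

They lie in the same part if both are in the gadget. If both lie on the nine chains, then (∗) shows that their chains share an index, and (†) puts them in the same part. So suppose that $\alpha$ lies on $f_{ij}$ and $\beta$ lies on an edge $h$ of the gadget. Here $J=K_{3,3}$.

If $h$ has hard links on both sides of $\beta$, let $D$ consist of one from each side. Move the segment between them to the part containing $\alpha$. Each cut edge lies in a perfect matching of $J$ avoiding $h$, so Lemma 4.2 applies.

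Otherwise, consider the close pair for $f_{i3}$. The vertex $\beta$ lies on the odd component through the gadget, or is joined to it by soft links of a chain in $\mu\cap\mu'$. Lemma 4.1 forces $j=3$, and (†) puts $\alpha$ in the same part as $\beta$.

#### The Möbius ladder with five rungs

The matching $R_{\{i\}}$ is disjoint from both $R_{\{i+1,i+3\}}$ and $R_{\{i+2,i+4\}}$. So one class consists of all $R_I$ with $I\ne\emptyset$. The other consists of $R$ and the two perfect matchings of the rim.

Each rung is the intersection of $R$ with some $R_{\{i,i+2\}}$. Each rim edge is the intersection of a rim matching with some $R_{\{i\}}$. Thus all edges are critical, and the links $g_f$ cut $K$ into ten parts.

Deleting two adjacent rungs leaves $K_{3,3}$ with two edges replaced by paths of length three. Let $D$ consist of all hard links on the two rungs. For each of the two paths, merge the parts of its inner vertices into the part of its sink end. Lemma 4.2 then applies, provided that $\alpha,\beta$ are not separated.

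If an end of the ear lies on a rung between two hard links, choose that rung as one of the two deleted rungs. The segment containing this end can then be assigned to the part of the other end.

Otherwise, put $\alpha^*=\alpha$ if $\alpha$ lies on the rim. If it lies on a rung, let $\alpha^*$ be an end of that rung joined to $\alpha$ by soft links. Define $\beta^*$ similarly, and give each rim edge length one.

Suppose that a shortest rim arc between $\alpha^*$ and $\beta^*$ contains a whole edge, belonging to square $i$. The pair $R,R_{\{i\}}$ is close, and its odd components are the two halves of the rim. They separate the two points, say $\alpha^*\in A$ and $\beta^*\in B$. The rungs of square $i$ are directed from $A$ to $B$, and the other rungs lie in both matchings. So the walk through $\alpha^*,\alpha,\beta,\beta^*$ contains a free path, contradicting Lemma 4.1.

Hence $\alpha,\beta$ lie on equal or adjacent edges, and (†) puts them in the same part.

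#### Two copies of $K_{3,3}$ joined along an edge

This graph and the next have twelve vertices. So in both cases $H=K$, and there are no ears or beads.

Delete $x_3y_3$ and $x_3'y_3'$ from two copies of $K_{3,3}$, and add the joining edges $x_3y_3'$ and $x_3'y_3$. A perfect matching is a pair $(\sigma,\sigma')$ of permutations that both use, or both avoid, the deleted edge.

A pair avoiding that edge is disjoint from the unique pair with the same signs that uses it. So the class depends only on the two signs. By symmetry, assume that for some sign of $\sigma'$ the two signs of $\sigma$ are inequivalent.

Each of the eight edges of the first copy is critical: extend the two permutations through it by distinct permutations $\sigma'$ of that sign.

Suppose that both joining edges had only soft links. Let $n$ be $-1$ on them, $1$ on the eight edges adjacent to them, and $0$ elsewhere. Then $n\in P$, and $n$ is adjacent to all four matchings containing the joining edges. These realize all pairs of signs, a contradiction.

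So a joining edge has a hard link, which we take as $g_{33}$. Lemma 4.2 applies with $D=\emptyset$ and the second copy placed in $X_3$ or $Y_3$.

#### Two ladders joined with a twist

Let $L$ have rungs $a_kb_k$ for $k=1,2,3$, and four rail edges forming the paths $a_1a_2a_3$ and $b_1b_2b_3$. Join it to a copy $L'$ by the edges
$$a_1b_1',\qquad a_3b_3',\qquad b_1a_3',\qquad b_3a_1'.$$
The graph has a symmetry exchanging $L$ and $L'$. The perfect matchings of $L$ are the set $R$ of rungs and its two switches $S_1,S_2$, which are disjoint from each other. Those of the whole graph are:

- the nine unions of a perfect matching of $L$ and one of $L'$;
- the matching $T$, consisting of the four joining edges and the two middle rungs;
- two matchings $M_t,M_t^*$ for each $t\in\{a_1,a_3\}\times\{b_1,b_3\}$, using exactly the joining edges at $t$.

In one ladder, both $M_t$ and $M_t^*$ use one rail edge from each square. In the other ladder, $M_t$ uses the rail edges of one square and $M_t^*$ uses its rungs.

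The matching $T$ is disjoint from all four $S_i\cup S_j'$. The other thirteen matchings are mutually equivalent. Indeed, $R\cup R'$ is disjoint from every $M_t$. For complementary pairs $t,\bar t$, the matchings $M_t^*$ and $M_{\bar t}$ are disjoint, and the complements of their unions are the four matchings $S_i\cup R'$ and $R\cup S_j'$. So these two sets are the two classes.

Every edge of $L$ is critical:

- the middle rung is $T\cap(R\cup S_1')$;
- the outer rungs are $(S_i\cup S_1')\cap(R\cup S_2')$ for $i=1,2$;
- each rail edge is $M_t\cap(S_i\cup S_j')$ for suitable $i,j$, with $t=(a_1,b_3)$ or $t=(a_3,b_1)$.

By symmetry, every edge of $L'$ is critical too. Also, $T\cap M_t$ consists of the two joining edges at $t$. One of them has a hard link, since otherwise $T$ and $M_t$ would be adjacent.

Let $D$ consist of the hard links on the rail edges of $L'$. Deleting these edges leaves an isolated rung, the ladder $L$, and the paths $a_1b_1'a_1'b_3$ and $a_3b_3'a_3'b_1$. Each of these paths has a hard link on one of its joining edges. Since $L+a_1b_3+a_3b_1=K_{3,3}$, Lemma 4.2 applies.

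This proves the first assertion of Theorem C. ∎

## 5. Dimension eight

Orient the Heawood graph, the incidence graph of the Fano plane, from points to lines. Give the points weight $-1$ and the lines weight $1$. The resulting quiver polytope $P$ is the perfect matching polytope of this graph, and it has dimension $21-14+1=8$.

It is well known that the Heawood graph has $24$ perfect matchings. The point–line incidence matrix $M$ satisfies $MM^{\mathsf T}=2I+\mathbf 1\mathbf 1^{\mathsf T}$, so $|\det M|=24$. Hence all perfect matchings have the same sign, and every alternating cycle has length $2\pmod4$.

*The polytope is not quadratic.* The complement of a perfect matching is a union of alternating cycles. Their lengths lie in $\{6,10,14\}$ and sum to $14$, so there is only one cycle. Thus each perfect matching lies in a unique partition of the edges into three perfect matchings. For the all-ones vector $s$, the set $\mathcal N_s$ therefore has eight equivalence classes.

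*It has no face equivalent to $B_3$.* Such a face would have vertices $a_1,a_2,a_3,b_1,b_2,b_3$ with
$$a_1+a_2+a_3=b_1+b_2+b_3=:t,$$
and every pair $a_i,b_j$ would span an edge of $P$. Each symmetric difference $a_i\triangle b_j$ would then be a single alternating cycle, giving
$$\sum_{i,j}|a_i\triangle b_j|\equiv9\cdot2\equiv2\pmod4 .$$
But this sum equals $\sum_e2t_e(3-t_e)$, which is divisible by four. This contradiction completes the proof of Theorem C. ∎
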